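\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\newtheorem{thm}[prop]{Theorem}
\newtheorem*{thma}{Theorem A}
\newtheorem*{thmb}{Theorem B}
\newtheorem*{thmc}{Theorem C}
\newtheorem*{question}{Question}
\theoremstyle{definition}
\newtheorem{exa}[prop]{Example}
\numberwithin{equation}{section}
\newcommand{\fa}{\mathfrak a}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}

\begin{document}

\title{A barycenter obstruction to complete Calabi--Yau metrics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $Y$ be a Fano horosymmetric manifold of semisimple type. We give a necessary condition, on the moment polytope of $Y$, for the canonical bundle of $Y$ to carry a complete Ricci-flat K\"ahler metric invariant under the natural compact group. Nothing is assumed about the K\"ahler class, the volume growth or the curvature. In rank one, such a metric exists if and only if $Y$ is K\"ahler--Einstein, which is a converse to Calabi's construction. In every dimension at least six, there is a Fano manifold for which no such metric exists.
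\end{abstract}

\maketitle

\section*{Introduction}

The total space of the canonical bundle $K_Y$ of a Fano manifold $Y$ carries a holomorphic volume form, and one may ask whether it carries a complete Ricci-flat K\"ahler metric. Calabi constructed one when $Y$ is K\"ahler--Einstein \cite{Cal79}. The same hypothesis on the divisor at infinity appears in the theorem of Tian and Yau \cite{TY91}.

This hypothesis is not always needed. Futaki treated all toric Fano manifolds by changing the Reeb vector field \cite{Fut11}. The metrics of Li, Conlon--Rochon and Sz\'ekelyhidi \cite{Li19,CR21,Sze19} show that the complex structure of the cone at infinity may change as well. Finally, Taub--NUT type metrics do not have Euclidean volume growth, so that the theory of Calabi--Yau cones does not apply to them. A non-existence theorem has to exclude all three possibilities.

In this article we do so for invariant metrics on a large class of spherical varieties. Our starting point is Delcroix's criterion for K-stability \cite{Del20a}, together with his examples of Fano manifolds with no K\"ahler--Ricci soliton.

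We need some notation. Let $G$ be a connected complex reductive group and $K$ a maximal compact subgroup. A $G$-manifold is \emph{horosymmetric} \cite{Del20b} if its open orbit is obtained by parabolic induction from a complex symmetric space. We say that it is of \emph{semisimple type} if this symmetric space has $b_1=b_2=0$. Examples are flag manifolds, compactifications of semisimple groups, compactifications of semisimple symmetric spaces without Hermitian factor, and products of these.

Let $Y$ be such a Fano manifold, of dimension $n$, with moment polytope $\Delta^+$. Let $\Phi_Y$ be the set of positive roots not orthogonal to $\Delta^+$, let $2\rho$ be their sum, and let $\kappa$ be the Killing form. Let $\fa_s^+$ be the open restricted Weyl chamber; its closure is the opposite of the valuation cone. For $\xi\in\overline{\fa_s^+}$, let $\Xi_\xi$ be the cone generated by the simple restricted roots vanishing at $\xi$, and set
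\[
\ell_\xi(p)=n+1+\langle p-2\rho,\xi\rangle .
\]
When $\ell_\xi>0$ on $\Delta^+$, let $\mathrm{bar}_\xi(\Delta^+)$ be the barycenter of $\Delta^+$ for the measure
\[
\ell_\xi(p)^{-n-2}\prod_{\alpha\in\Phi_Y}\kappa(\alpha,p)\,dp .
\]
A metric on $K_Y$ is called \emph{invariant} if it is preserved by $K\times S^1$, where $S^1$ rotates the fibers.

\begin{thma}
Let $Y$ be a Fano horosymmetric manifold of semisimple type. Assume that $K_Y$ carries a complete invariant Ricci-flat K\"ahler metric. Then this metric has Euclidean volume growth, and there exists $\xi\in\overline{\fa_s^+}$ such that $\ell_\xi>0$ on $\Delta^+$ and
\[
\mathrm{bar}_\xi(\Delta^+)\in 2\rho+\mathrm{Relint}(\Xi_\xi). \tag{$*$}
\]
\end{thma}

For $\xi=0$, condition $(*)$ is Delcroix's criterion for $Y$ to be K\"ahler--Einstein. The other faces of the chamber correspond to equivariant degenerations of $Y$, and each face contains at most one solution. We draw two consequences.

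\begin{thmb}
Assume in addition that $Y$ has rank one. Then $K_Y$ carries a complete invariant Ricci-flat K\"ahler metric if and only if $Y$ is K\"ahler--Einstein.
\end{thmb}

\begin{thmc}
There is a smooth Fano compactification $Y$ of $\mathrm{SO}_4(\mathbb C)$ such that $K_Y$ carries no complete invariant Ricci-flat K\"ahler metric, in any K\"ahler class. The same holds for the product of $Y$ with any Fano horosymmetric manifold of semisimple type.
\end{thmc}

These are, as far as we know, the first canonical bundles for which this is shown. Any extension of the theorems of Calabi and Tian--Yau to all Fano manifolds must therefore break the symmetry.

The closest earlier results are the following. Biquard and Delcroix constructed invariant Calabi--Yau metrics on rank two symmetric spaces \cite{BD19}. Nghiem studied the asymptotic cones of invariant metrics on affine spherical varieties \cite{Ngh}, assuming Euclidean volume growth and building on Donaldson--Sun \cite{DS17}. Sun and Zhang proved that there is no strictly semistable behavior at infinity under Euclidean volume growth and quadratic curvature decay \cite{SZ23}. The relative interior in $(*)$ expresses the same phenomenon, obtained here without either assumption.

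The proof does not use Gromov--Hausdorff limits. The metric is described by a convex solution $u$ of a real Monge--Amp\`ere equation, and we study the measures $e^{-u/\tau}\omega^{n+1}$ as $\tau\to\infty$. The Brascamp--Lieb inequality shows that their normalized mass decreases. This is in the spirit of the varentropy bound for log-concave measures \cite{FMW16}, and plays the role of the monotonicity formula of Collins and Tong \cite{CT}. Weyl group invariance keeps the mass bounded below, and the equality case of Brascamp--Lieb then produces $\xi$. This vector is also the limiting velocity of the center of mass. Since the center of mass stays in the Weyl chamber, so does $\xi$.

Our results have two limits. They say nothing about metrics that are not invariant, and in higher rank we prove only that $(*)$ is necessary.

\begin{question}
Is $(*)$ sufficient in every rank?
\end{question}

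It is when $\xi=0$, by \cite{Cal79,Del20a}. Recent work on metrics with prescribed asymptotic cones \cite{Pre} suggests a positive answer in general. Example~\ref{exa:second} is a K-unstable manifold satisfying $(*)$.

Section~\ref{sec:not} fixes the notation. Section~\ref{sec:red} derives the real Monge--Amp\`ere equation and a Hessian estimate. Section~\ref{sec:asy} determines the behavior at infinity of its solutions. Section~\ref{sec:proof} contains the proof of Theorem A and the examples.

\section{Notations}\label{sec:not}

We refer to \cite{Del20b} for horosymmetric varieties. The open orbit $G/H$ of $Y$ fibers over a flag manifold, with fiber a symmetric space under a Levi subgroup $L$. Let $\fa_s$ be its Cartan subspace, whose dimension is the rank of $Y$, and let $W$ be the restricted Weyl group.

Let $\Phi_s^+\subset\Phi_Y$ consist of the roots of $L$ in $\Phi_Y$. Their restrictions to $\fa_s$ are the positive restricted roots, counted with multiplicity. Since $b_1=0$, the set $S$ of simple restricted roots is a basis of $\fa_s^*$. Since $b_2=0$, every line bundle on $Y$ has a power which is trivial on the symmetric fiber.

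We write $M=K_Y$ and $N=n+1$, and denote by $\pi:M\to Y$ the projection. The holomorphic volume form $\Omega$ of $M$ is $G$-invariant and homogeneous of degree one along the fibers. Set
\[
\fa=\R\times\fa_s,\qquad \fa^+=\R\times\fa_s^+,\qquad
\chi=\Big(1,\sum_{\beta\in\Phi_s^+}\beta\Big)\in\fa^*.
\]
Points of $\fa$ are written $x=(x_0,x')$, and points of $\fa^*$ are written $q=(t,q')$. For a subset of $\fa^*$, a superscript $+$ denotes its intersection with the open dual chamber. On $\fa^+$ we define the log-concave function
\[
J(x)=e^{\langle\chi,x\rangle}\prod_{\beta\in\Phi_s^+}\big(1-e^{-2\beta(x)}\big).
\]
The letters $c$ and $C$ denote positive constants, which may change from line to line.

\section{Reduction to a real Monge--Amp\`ere equation}\label{sec:red}

Throughout this section, $\omega$ is a complete invariant Ricci-flat K\"ahler metric on $M$.

\subsection{Convex potentials}

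Let $h$ be a positively curved $K$-invariant metric on an ample linearized line bundle on $Y$, and let $e$ be a nonzero vector over the base point. The \emph{potential} of $h$ is the function $x'\mapsto-\log|\exp(-x'/2)\cdot e|_h^2$ on $\fa_s$.

By \cite[Sections 4 and 5]{Del20b}, this function is $W$-invariant and differs by a bounded function from the support function of a $W$-invariant polytope. The moment polytope is the part of this polytope in the closed dual chamber, translated by a rational character of $L$. For $-K_Y$, we denote the potential, the polytope and the character by $u_Y$, $\Delta_Y$ and $\lambda_Y$. One has $2\rho=\lambda_Y+\sum_{\beta\in\Phi_s^+}\beta$.

The class of $\omega|_Y$ is a positive combination of ample classes. Taking the same combination of metrics gives an invariant K\"ahler form $\omega_0$ on $Y$, with data $u_0$, $\Delta_0$, $\lambda_0$. Since $H^1(M,\mathcal O)=0$, we have $\omega=\pi^*\omega_0+i\partial\bar\partial\varphi$ for a smooth invariant function $\varphi$.

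Fix a nonzero vector $e^*\in M$ over the base point, and put
\[
m(x)=e^{x_0/2}\exp(-x'/2)\cdot e^*,\qquad u(x)=u_0(x')+\varphi(m(x)).
\]
The fiber norm on $M$ then satisfies $\log|m(x)|^2=x_0+u_Y(x')$, up to a constant.

We use the following facts from \cite[Sections 2, 3 and 5]{Del20b}, applied to the open $G\times\mathbb C^*$-orbit in $M$. For group compactifications they are in \cite{Del17}.
\begin{itemize}
\item The set $m(\overline{\fa^+})$ meets every $K\times S^1$-orbit in the open orbit. The measure $|\Omega|^2$ pushes forward to a constant multiple of $J\,dx$.
\item The function $u$ is smooth and $W$-invariant. Up to a constant factor, $D^2u_x(\eta,\eta)$ is the squared length at $m(x)$ of the vector field generated by $\eta\in\fa$.
\item Up to a constant factor, $\omega^N/|\Omega|^2$ equals $P(du)\det D^2u/J$ on $m(\fa^+)$, where
\[
P(t,q')=\prod_{\alpha\in\Phi_Y}\kappa(\alpha,\lambda_0+t\lambda_Y+q').
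\]
There are $N-\dim\fa$ factors, and each is positive on $du(\fa^+)$.
\end{itemize}

The function $\log(\omega^N/|\Omega|^2)$ is pluriharmonic and $S^1$-invariant. It is therefore constant on the fibers, and then constant. After multiplying $P$ by a positive number, we obtain
\begin{equation}\label{eq:MA}
P(du)\det D^2u=J\quad\text{on }\fa^+.
\end{equation}

\subsection{A Hessian estimate}

Let $\partial_0$ be the radial vector field on $M$ corresponding to $x_0$, and let $t=\partial_0\varphi$. This function vanishes on $Y$ and increases along the fibers. On $m(\fa)$ it is the first component of $du$.

\begin{prop}\label{prop:hess}
The function $\sqrt{1+t}$ is Lipschitz on $M$, and $|\partial_0|^2\le C(1+t)$. Moreover
\begin{equation}\label{eq:hess}
0<D^2u\le C(1+|du|)\quad\text{on }\fa .
\end{equation}
\end{prop}

\begin{proof}
Let $\eta\in i\mathfrak k$ have norm at most one. Up to a fixed factor, the vector field $\eta$ on $M$ is the gradient of $\mu_\eta=\mu^0_\eta\circ\pi+d\varphi(\eta)$, where $\mu^0$ is a moment map for $\omega_0$.

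Choose $A$ so large that the flow of $\eta-A\partial_0$ decreases the fiber norm. Its forward trajectories are relatively compact. Along them, $\mu_\eta-At$ is nondecreasing and differs from the derivative of $\varphi$ by at most $\max|\mu^0_\eta|$. As $\varphi$ is bounded along each trajectory, $\mu_\eta\le At+\max|\mu^0_\eta|$. After enlarging $A$, the functions $f=A(1+t)\pm\mu_\eta$ are thus positive and at most $2A(1+t)$.

The field $\eta$ preserves $|\Omega|^2$, while $\partial_0$ has constant positive divergence. Hence $\Delta f$ is a positive constant $k$, and $w=f+ks$ is a positive solution of the heat equation for times $s\geq0$. The Li--Yau inequality \cite{LY86} reads $|\nabla w|^2/w^2-\partial_sw/w\le N/s$. At a given point, taking $s=f/k$ gives $|\nabla f|^2\le Cf$.

The gradients of $t$ and $\mu_\eta$ therefore have squared length at most $C(1+t)$. All the assertions follow.
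\end{proof}

\section{Entire solutions at infinity}\label{sec:asy}

\subsection{Statement}

This section uses only convex analysis. Let $u$ be a smooth $W$-invariant function on $\fa$ satisfying \eqref{eq:MA} and \eqref{eq:hess}. Here $P$ is any product of $N-\dim\fa$ nonconstant affine functions which are positive on $du(\fa^+)$.

Subtracting an affine function of $x_0$ from $u$ and translating $P$, we assume that $u(0)=0$ and $du(0)=0$. Then $u\ge0$, and $\Pi=du(\fa)$ is an open convex neighborhood of $0$. The map $du$ is a diffeomorphism from $\fa^+$ onto $\Pi^+$. Let $\mathcal C=\bigcap_{\tau>0}\Pi/\tau$ be the recession cone of $\Pi$.

Let $P_0$ be the top degree part of $P$. Each factor of $P$ is nonnegative at $0$, so that $P\geq P_0>0$ in the interior of $\mathcal C^+$.

\begin{thm}\label{thm:pde}
There exists $\zeta=(\xi_0,\xi)\in\overline{\fa^+}$, with $\langle\chi,\zeta\rangle=N$, such that the measure $e^{-\langle q,\zeta\rangle}P_0(q)\,dq$ on $\mathcal C^+$ has finite positive mass and barycenter in $\chi+\Xi_\xi$. If $\overline\Pi$ is a polyhedron, the barycenter lies in $\chi+\mathrm{Relint}(\Xi_\xi)$.
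\end{thm}

We start with two pointwise bounds. Fix a point $x_*\in\fa^+$. Then $J(x+x_*)\ge ce^{\langle\chi,x\rangle}$ for all $x\in\overline{\fa^+}$.

\begin{lem}\label{lem:elem}
We have $|du|\le C(1+u)$ on $\fa$, and $e^{\langle\chi,x\rangle}\le C(1+u(x))^N$ on $\overline{\fa^+}$.
\end{lem}

\begin{proof}
Suppose that $|du(x)|\geq1$. By \eqref{eq:hess}, we have $|du-du(x)|\le|du(x)|/2$ on a ball of fixed radius around $x$. Moving against the gradient gives $0\le u(x)-c|du(x)|$. This proves the first bound, and shows that $\log(1+u)$ is Lipschitz.

By \eqref{eq:MA} and \eqref{eq:hess}, we get $J\le C(1+u)^N$. Evaluating at $x+x_*$ gives the second bound.
\end{proof}

Since also $u\ge c|x|-C$, we may define, for $\tau>0$,
\[
z(\tau)=\tau^{-N}\int_{\fa^+}e^{-u/\tau}J\,dx,\qquad
\mu_\tau=\frac{e^{-u/\tau}J\,dx}{\tau^Nz(\tau)} .
\]
The probability measure $\mu_\tau$ on $\fa^+$ is log-concave. We write $\E_\tau$ for its expectation, and set
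\[
\phi=u/\tau,\qquad q=du/\tau,\qquad y(\tau)=\E_\tau[x]\in\fa^+ .
\]
Let $P_\tau(q)=\tau^{\dim\fa-N}P(\tau q)$. By \eqref{eq:MA}, the law of $q$ is
\begin{equation}\label{eq:law}
\nu_\tau=z(\tau)^{-1}e^{-\phi}P_\tau(q)\,dq\quad\text{on }\Pi^+/\tau,
\end{equation}
where $\phi$ is regarded as a function of $q$. As $J$ vanishes on the walls, integration by parts gives
\begin{equation}\label{eq:bar}
\E_\tau[q]=\chi+\sum_{\beta\in\Phi_s^+}b_\beta(\tau)\beta,\qquad
b_\beta(\tau)=\E_\tau[\coth\beta(x)-1]>0 .
\end{equation}

\subsection{Monotonicity}

We need the Brascamp--Lieb inequality \cite{BL76} together with its equality case. We recall the standard $L^2$ proof.

\begin{lem}\label{lem:BL}
Let $\mu=e^{-V}dx$ be a probability measure on an open convex set, with $V$ smooth and $D^2V>0$. Let $f\in L^2(\mu)$ be smooth, and put $X=(D^2V)^{-1}df$. Then $\Var_\mu f\le\int D^2V(X,X)\,d\mu$. If equality holds, $X$ is constant.
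\end{lem}

\begin{proof}
Let $O$ be a smooth relatively compact convex subdomain, and let $g$ be $f$ minus its mean on $O$. Solve $\Delta\psi-\nabla V\cdot\nabla\psi=g$ on $O$ with Neumann boundary condition. Then $\int_Og^2d\mu=-\int_OD^2V(X,\nabla\psi)\,d\mu$. By Reilly's formula and the convexity of $O$,
\[
\int_Og^2d\mu\ge\int_O\big(|D^2\psi|^2+D^2V(\nabla\psi,\nabla\psi)\big)d\mu .
\]
These two relations give
\[
\int_O\big(D^2V(X,X)-g^2\big)d\mu\ge\int_O\big(|D^2\psi|^2+D^2V(X+\nabla\psi,X+\nabla\psi)\big)d\mu .
\]
Exhausting the domain proves the inequality. In the case of equality, $\nabla\psi\to-X$ and $D^2\psi\to0$ in $L^2_{\rm loc}$, so $X$ is constant.
\end{proof}

\begin{prop}\label{prop:mono}
For all $\tau>0$,
\[
\Var_\tau\phi\le\E_\tau\big\langle d\phi,(D^2\phi)^{-1}d\phi\big\rangle\le N,\qquad \E_\tau\phi\le N .
\]
The function $z$ is nonincreasing.
\end{prop}

\begin{proof}
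The first inequality follows from Lemma~\ref{lem:BL} and the log-concavity of $J$.

Let $U=u\circ(du)^{-1}$. In polar coordinates on $\Pi^+$, we have $r\partial_rU=\langle du,(D^2u)^{-1}du\rangle$. As the factors of $P$ are nonnegative at $0$, we also have $\partial_r(r^dP)\le Nr^{d-1}P$, where $d=\dim\fa$. Integrate by parts on a ray and drop the boundary term, which is nonpositive:
\[
\int\frac{r\partial_rU}{\tau}\,e^{-U/\tau}Pr^{d-1}dr\le N\int e^{-U/\tau}Pr^{d-1}dr .
\]
Integrating over the rays gives the second inequality.

Now $\frac d{d\tau}\E_\tau u=\Var_\tau\phi\le N$, and $\E_\tau u\to0$ as $\tau\to0$. Hence $\E_\tau\phi\le N$. Finally,
\begin{equation}\label{eq:dz}
\frac{d\log z}{d\log\tau}=\E_\tau\phi-N\le 0. \qedhere
\end{equation}
\end{proof}

\subsection{Non-collapsing}

The next step uses the fact that $W$ fixes only a line in $\fa$.

\begin{prop}\label{prop:noncol}
The limit $z_\infty=\lim_{\tau\to\infty}z(\tau)$ is positive.
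\end{prop}

\begin{proof}
Let $h_\tau$ be the support function of the compact convex set $\{u\le\tau\}$. It is nonnegative, $W$-invariant and increasing in $\tau$. Since $\chi$ is dominant, $h_\tau(\chi)$ is attained in $\overline{\fa^+}$. Lemma~\ref{lem:elem} therefore gives $h_\tau(\chi)\le N\log\tau+C$ for $\tau\geq 1$.

The convex cone generated by $W\chi$ contains $(1,0)$ in its interior. Choose a closed ball $B$ in this interior and in the open dual chamber. By convexity, $h_\tau\le C\log\tau$ on $B$ for $\tau\geq2$. Hence, for infinitely many $\tau$ of the form $2^j$,
\[
\int_B(h_{2\tau}-h_\tau)\le C .
\]
For such $\tau$, we have $h_{2\tau}-h_\tau\le C$ on a subset $B_\tau\subset B$ of at least half the volume.

Let $p\in B_\tau$, and let $x$ maximize $p$ on $\{u\le2\tau\}$. Then $du(x)=\lambda p$ with $\lambda>0$. The convexity of $u$ gives $\lambda\,(h_{2\tau}(p)-h_\tau(p))\ge\tau$, so that $\lambda\ge c\tau$. Since $U$ increases along rays, the set $c\tau B_\tau$ lies in $\Pi^+$, and $U\le2\tau$ on it.

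On $cB_\tau$ the polynomials $P_\tau$ are positive, and they converge uniformly on $cB$ to the nonzero polynomial $P_0$. Thus $z(\tau)\ge e^{-2}\int_{cB_\tau}P_\tau$ is bounded below along our sequence. We conclude by monotonicity.
\end{proof}

\subsection{Concentration}

We use two standard facts about a log-concave probability density $f$ with mean zero and identity covariance: $f\le Ce^{-c|x|}$ and $f(0)\geq c$, with constants depending only on the dimension \cite{BGVV14}. Since $f$ is unimodal on lines, the first bound also gives $\int|\nabla f|\le C$.

Put $\gamma(\tau)=\tau^{-N}e^{\langle\chi,y(\tau)\rangle}$ and $\phi_\tau(x)=u(y(\tau)+x)/\tau$.

\begin{prop}\label{prop:conc}
Uniformly for $\tau\ge1$, the following hold.
\begin{enumerate}
\item The covariance of $\mu_\tau$ and the derivative $dy/d\log\tau$ are bounded.
\item We have $\phi_\tau(x)\le Ce^{C|x|}$ and $c\le\gamma(\tau)\le C$.
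\item There is $c>0$ such that, for every $\lambda\ge1$ and every $x\in\fa^+-y(\tau)$,
\begin{equation}\label{eq:tail}
\phi_\tau(x)/\lambda\ge\langle\chi,x\rangle+c|x|-C_\lambda .
\end{equation}
\end{enumerate}
\end{prop}

\begin{proof}
(1) Lemma~\ref{lem:elem} and Proposition~\ref{prop:mono} give $\E_\tau|q|\le C$. By \eqref{eq:bar}, the numbers $b_\beta(\tau)$ are then bounded.

Suppose that the largest eigenvalue $\sigma^2$ of the covariance tends to infinity along a sequence. Let $e$ be a corresponding unit eigenvector; we may assume that $e$ converges. The bound on $\int|\nabla f|$ gives $\E_\tau|\partial_e(\phi-\log J)|\le C/\sigma$. In other words,
\[
\langle q-\chi,e\rangle-\sum_\beta\beta(e)(\coth\beta(x)-1)\longrightarrow0\quad\text{in }L^1 .
\]
If $\beta(e)\to0$, the corresponding term tends to zero in $L^1$, because $b_\beta$ is bounded. Otherwise $\beta(x)$ is a positive log-concave random variable whose variance tends to infinity. It then tends to infinity in probability, and the term tends to zero in probability.

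So $\langle q-\chi,e\rangle\to0$ in probability. But the laws $\nu_\tau$ are tight, and their densities are locally uniformly bounded by \eqref{eq:law} and Proposition~\ref{prop:noncol}. This is a contradiction. Finally, $dy/d\log\tau=\Cov_\tau(x,\phi)$ is bounded because $\Var_\tau\phi\le N$.

(2) By Markov's inequality, there is a point $x$ with $|x|\le C$ and $\phi_\tau(x)\le C$. Since $\log(\tau+u)$ is uniformly Lipschitz, the bound on $\phi_\tau$ follows. We have
\[
z(\tau)=\gamma(\tau)\int_{\fa^+-y(\tau)}e^{-\phi_\tau}J_\tau\,dx,\qquad
J_\tau(x)=e^{-\langle\chi,y(\tau)\rangle}J(y(\tau)+x).
\]
The integral is bounded below, as one sees on a small ball around $x_*$. It is bounded above, because at least half of it comes from a fixed ball. Since $z_\infty\le z(\tau)\le z(1)$, the bounds on $\gamma$ follow.

(3) The density of $\mu_\tau$ at its mean is bounded by (2), and its covariance is bounded by (1). The two standard facts then give $e^{-\phi_\tau}J_\tau\le Ce^{-c|x|}$. Evaluating at $x+x_*$, we get
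\[
\phi_\tau(x+x_*)\ge\langle\chi,x\rangle+c|x|-C .
\]
Also $u(\cdot+x_*)\le C_1(1+u)$ for some $C_1\geq1$. Apply the displayed inequality at the scale $C_1\lambda\tau$, and note that $|y(C_1\lambda\tau)-y(\tau)|\le C_\lambda$ by (1). This gives \eqref{eq:tail}.
\end{proof}

If $|d\phi_\tau(x)|\le R$, convexity gives $\phi_\tau(x)\le C+R|x|$. Taking $\lambda$ large in \eqref{eq:tail}, we deduce that, for $x\in\fa^+-y(\tau)$,
\begin{equation}\label{eq:tight}
|d\phi_\tau(x)|\le R\quad\Longrightarrow\quad\langle\chi,x\rangle\le C_R-c|x| .
\end{equation}

\subsection{Identification of the limit}

We now prove the first assertion of Theorem~\ref{thm:pde}.

\subsubsection{Convergence}
Take any sequence $\tau\to\infty$. After extraction, $\gamma(\tau)\to\gamma>0$, and $\alpha(y(\tau))$ converges in $[0,\infty]$ for each $\alpha\in S$. Let $I\subset S$ be the set of roots for which the limit is finite. Let $\Phi_I$ be the set of $\beta\in\Phi_s^+$ whose restriction lies in the span of $I$, and put $a_\beta=\lim\beta(y(\tau))$ for $\beta\in\Phi_I$.

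The domains $\fa^+-y(\tau)$ and the functions $J_\tau$ converge to
\[
O=\{\beta+a_\beta>0\ \text{for all }\beta\in\Phi_I\},\qquad
J_\infty=e^{\langle\chi,x\rangle}\prod_{\beta\in\Phi_I}\big(1-e^{-2\beta(x)-2a_\beta}\big).
\]
The functions $\phi_\tau$ are locally bounded in $C^2$ and satisfy $P_\tau(d\phi_\tau)\det D^2\phi_\tau=\gamma(\tau)J_\tau$. On a compact subset of $O$, both factors on the left are bounded above, hence also below. The equation is thus uniformly elliptic there, with Lipschitz right-hand side. By the Evans--Krylov--Caffarelli and Schauder estimates, a subsequence converges smoothly on $O$ to a function $\phi_\infty$ with $D^2\phi_\infty>0$.

By \eqref{eq:tail} and dominated convergence, $\mu_\infty=\gamma z_\infty^{-1}e^{-\phi_\infty}J_\infty dx$ is a probability measure, and the joint moments of $x$ and $\phi_\tau$ converge.

\subsubsection{Homogeneity}
Since $z(\lambda\tau)/z(\tau)\to1$, we obtain
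\[
\int e^{(1-1/\lambda)\phi_\infty}d\mu_\infty=\lambda^N\quad\text{for all }\lambda\geq1 .
\]
So $\phi_\infty$ follows the Gamma law with parameter $N$. Its mean and variance equal $N$, and its infimum is $0$.

Put $Q=-D^2\log J_\infty\geq0$. Lemma~\ref{lem:BL}, Proposition~\ref{prop:mono} and Fatou's lemma give
\[
N\le\int\langle d\phi_\infty,(D^2\phi_\infty+Q)^{-1}d\phi_\infty\rangle d\mu_\infty
\le\int\langle d\phi_\infty,(D^2\phi_\infty)^{-1}d\phi_\infty\rangle d\mu_\infty\le N .
\]
Equality in the first inequality shows that $\zeta=(D^2\phi_\infty+Q)^{-1}d\phi_\infty$ is constant. Equality in the second shows that $Q\zeta=0$, that is, $\alpha(\zeta)=0$ for $\alpha\in I$.

Thus $D^2\phi_\infty\cdot\zeta=d\phi_\infty$, and $\phi_\infty-\langle d\phi_\infty,\zeta\rangle$ is a constant $k$. The function $\phi_\infty-k=D^2\phi_\infty(\zeta,\zeta)$ is positive, and translation by $s\zeta$ multiplies it by $e^s$. Hence $k=\inf\phi_\infty=0$, and
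\begin{equation}\label{eq:hom}
\phi_\infty=\langle d\phi_\infty,\zeta\rangle .
\end{equation}

\subsubsection{The barycenter}
Let $g$ be a continuous function with compact support on $\fa^*$. Then
\[
\gamma(\tau)\int g(d\phi_\tau)J_\tau\,dx=\int_{\Pi^+/\tau}gP_\tau\,dq .
\]
By \eqref{eq:tight}, we may pass to the limit. So $d\phi_\infty$ pushes $\gamma J_\infty dx$ forward to $P_0\,dq$ on the whole of $\mathcal C^+$. By \eqref{eq:hom}, the law of $d\phi_\infty$ under $\mu_\infty$ is
\[
\nu^\zeta=z_\infty^{-1}e^{-\langle q,\zeta\rangle}P_0(q)\,dq\quad\text{on }\mathcal C^+ .
\]
Integrating by parts as in \eqref{eq:bar}, we see that its barycenter $b(\zeta)$ lies in $\chi+\sum_{\alpha\in I}\R_{\geq 0}\alpha$. Pairing with $\zeta$ gives $\langle\chi,\zeta\rangle=\int\phi_\infty d\mu_\infty=N$.

\subsubsection{Dominance}
Suppose that two subsequences give the same set $I$, and vectors $\zeta$ and $\zeta'$. Then $\langle b(\zeta)-b(\zeta'),\zeta'-\zeta\rangle=0$. This number is the sum of the two relative entropies of $\nu^\zeta$ and $\nu^{\zeta'}$, so $\zeta=\zeta'$. Only finitely many vectors $\zeta$ can therefore occur.

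By \eqref{eq:hom}, the derivative of the density of $\mu_\infty$ in the direction $\zeta$ is $N-\phi_\infty$ times this density. Integration by parts gives $\Cov_{\mu_\infty}(x,\phi_\infty)=\zeta$.

The bounded continuous function $dy/d\log\tau=\Cov_\tau(x,\phi)$ thus has finitely many limit points as $\tau\to\infty$, and so it converges. The vector $\zeta$ does not depend on the subsequence, and
\begin{equation}\label{eq:drift}
y(\tau)=\zeta\log\tau+o(\log\tau).
\end{equation}
Since $y(\tau)\in\fa^+$, we get $\zeta\in\overline{\fa^+}$. This proves the first assertion of Theorem~\ref{thm:pde}.

\subsection{The relative interior}

Assume now that $\overline\Pi$ is a polyhedron. The finiteness of $\nu^\zeta$ implies that $\zeta$ is positive on $\overline{\mathcal C^+}\setminus\{0\}$. Let
\[
\nu'_\tau=z'(\tau)^{-1}e^{-\langle q,\zeta\rangle}P_\tau(q)\,dq
\]
be the indicated probability measure on $\Pi^+/\tau$. This domain lies within distance $O(1/\tau)$ of $\mathcal C^+$. Hence $z'(\tau)=z_\infty+O(1/\tau)$, and $\nu'_\tau$ has barycenter $b(\zeta)+O(1/\tau)$. The measures $\nu_\tau'$ also have a uniformly bounded exponential moment.

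If $\beta(\zeta)>0$, then \eqref{eq:tail} and \eqref{eq:drift} give, for some $\delta\in(0,1)$,
\[
b_\beta(\tau)\le C\int_{\fa^+-y(\tau)}e^{-2\beta(x+y(\tau))-c|x|}dx=O(\tau^{-\delta}).
\]
By \eqref{eq:bar}, it follows that $\E_\tau\langle q,\zeta\rangle=N+O(\tau^{-\delta})$.

Put $s=\log\tau$ and $\epsilon(s)=\log(z(\tau)/z_\infty)\ge0$. By \eqref{eq:law} and \eqref{eq:dz}, the entropy of $\nu_\tau$ relative to $\nu'_\tau$ is
\[
\mathcal E(s)=\E_\tau\big[\langle q,\zeta\rangle-\phi\big]+\log\frac{z'(\tau)}{z(\tau)}=-\epsilon'(s)-\epsilon(s)+O(e^{-\delta s}).
\]
Therefore
\[
\big(e^{\delta s/2}\epsilon\big)'\le-e^{\delta s/2}\mathcal E+O(e^{-\delta s/2}).
\]
As $\epsilon$ and $\mathcal E$ are nonnegative, $e^{\delta s/2}\mathcal E$ is integrable at infinity. In particular $\mathcal E\le\tau^{-\delta/2}$ along some sequence $\tau\to\infty$.

For a linear form $g$ and small $\theta>0$, the variational formula for entropy gives $\theta\int g\,(d\nu_\tau-d\nu'_\tau)\le\mathcal E+C\theta^2$. Taking $\theta=\tau^{-\delta/4}$, we obtain along our sequence
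\begin{equation}\label{eq:rate}
\E_\tau[q]=b(\zeta)+O(\tau^{-\delta/4}).
\end{equation}

Now let $\alpha\in S$ vanish at $\zeta$. By \eqref{eq:bar}, Jensen's inequality and \eqref{eq:drift}, the coefficient of $\alpha$ in $\E_\tau[q]-\chi$ is at least
\[
2\,\E_\tau\big[e^{-2\alpha(x)}\big]\ge2e^{-2\alpha(y(\tau))}=\tau^{-o(1)} .
\]
By \eqref{eq:rate}, the coefficient of $\alpha$ in $b(\zeta)-\chi$ cannot be zero. This completes the proof of Theorem~\ref{thm:pde}. \qed

\section{The obstruction on canonical bundles}\label{sec:proof}

\subsection{Properness of the moment map}

We return to the metric of Section~\ref{sec:red}. To apply Theorem~\ref{thm:pde}, we must identify the image of $du$.

\begin{prop}\label{prop:proper}
The function $t$ is proper on $M$, and the closure of $du(\fa)$ is the polyhedron
\[
\{(t,q'):t\ge0,\ q'\in\Delta_0+t\Delta_Y\}.
\]
\end{prop}

\begin{proof}
The function $u-u_0$ is bounded on $\{x_0+u_Y(x')\le0\}$. For $q\in du(\fa)$, the function $\langle q,x\rangle-u(x)$ is bounded above. Restricting it to this region shows that $du(\fa)$ lies in the polyhedron. In particular $|du|\le C(1+t)$.

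Suppose that $t$ is bounded along a sequence of points whose distances $r_k$ from $Y$ tend to infinity. By Proposition~\ref{prop:hess}, there is $R$ such that $t\le R$ on the unit balls $B_k$ around these points.

Consider a point in the $K\times S^1$-orbit of $m(x)$ at which $t\le R$. Along its radial path to the unit disc bundle, $t$ stays at most $R$, so $|\partial_0|$ is bounded. Its distance from $Y$ is therefore at most $C(1+|x|)$.

Hence $|x|\geq cr_k-C$ almost everywhere on $B_k$. Estimate \eqref{eq:tight}, for $\tau=1$, now gives $\mathrm{vol}(B_k)\le Ce^{-cr_k}$. This contradicts the Bishop--Gromov bound $\mathrm{vol}(B_k)\ge cr_k^{-2N}$. So $t$ is proper.

It follows that, for each $t_1\geq0$, the function $\varphi-t_1\log|\cdot|^2$ is bounded below on $M\setminus Y$. In other words, $u\ge t_1x_0+t_1u_Y+u_0-C$. This gives the reverse inclusion.
\end{proof}

\subsection{Proof of Theorem A}

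By Proposition~\ref{prop:proper}, Theorem~\ref{thm:pde} applies in its strong form, and $\overline{\mathcal C^+}$ is the cone over $\Delta^+-\lambda_Y$.

Write $q=t\cdot(1,p-\lambda_Y)$ with $p\in\Delta^+$. The point $\chi$ corresponds to $t=1$ and $p=2\rho$. Since $\langle\chi,\zeta\rangle=n+1$, we have $\langle q,\zeta\rangle=t\,\ell_\xi(p)$, and $\ell_\xi>0$ on $\Delta^+$. The measure $\nu^\zeta$ is proportional to
\[
e^{-t\ell_\xi(p)}\,t^n\prod_{\alpha\in\Phi_Y}\kappa(\alpha,p)\,dt\,dp .
\]
The first coordinate of its barycenter is $1$. Integrating in $t$ shows that this barycenter is $(1,\mathrm{bar}_\xi(\Delta^+)-\lambda_Y)$. This proves $(*)$.

It remains to estimate the volume growth. By Proposition~\ref{prop:conc}, a ball of fixed radius around $y(\tau)$ carries at least half of $\mu_\tau$. By Proposition~\ref{prop:noncol}, the corresponding invariant subset of $M$ has volume at least $c\tau^N$.

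On this ball we have $D^2u\le C\tau$, and $dy/d\log\tau$ is bounded. Following the path $m(y(\cdot))$, we see that the subset lies within distance $C\sqrt\tau$ of $Y$. The volume growth is therefore Euclidean. \qed

The assumption $b_1=0$ cannot be dropped. The canonical bundle of the toric manifold $\mathbb P^1$ carries the two-center Taub--NUT metric, which is torus invariant and has cubic volume growth.

\subsection{Examples}

\subsubsection{Rank one}

\begin{proof}[Proof of Theorem B]
If $Y$ is K\"ahler--Einstein, apply Calabi's construction to a $K$-invariant K\"ahler--Einstein metric.

Conversely, let $\xi$ be given by Theorem A, and orient the segment $\Delta^+$ by the simple restricted root. If $\xi=0$, then $\mathrm{bar}_0(\Delta^+)>2\rho$. If $\xi\neq0$, then $\mathrm{bar}_\xi(\Delta^+)=2\rho$ and the weight $\ell_\xi^{-n-2}$ is strictly decreasing, so again $\mathrm{bar}_0(\Delta^+)>2\rho$. By \cite[Theorem A]{Del20a}, $Y$ is K\"ahler--Einstein.
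\end{proof}

\begin{exa}
Let $k\geq3$, and let $Q^{k+1}\subset Q^{k+2}$ be a smooth hyperplane section of a quadric. Let $Y_k$ be the variety of pairs formed by a point of $Q^{k+1}$ and a line of $Q^{k+2}$ through it. Under $\mathrm{SO}_{k+3}$, it is horosymmetric of rank one, with symmetric fiber $\mathrm{SO}_{k+1}/\mathrm{SO}_k$.

By adjunction, $-K_{Y_k}$ is the restriction of the ample bundle of weight $(k+1,k)$ on the variety of pointed lines in $Q^{k+2}$. The branching rule gives
\[
\Delta^+=\{(k+1,b):0\le b\le k\},\qquad 2\rho=(k+1,k-1).
\]
The density is proportional to $b^{k-1}((k+1)^2-b^2)$, and
\[
\int_0^k(b-k+1)\,b^{k-1}\big((k+1)^2-b^2\big)db=k^k\Big(\frac{k+1}k-\frac{3k^2}{(k+2)(k+3)}\Big).
\]
This is positive for $k=3,4$ and negative for $k\geq5$. So $K_{Y_k}$ carries a complete invariant Ricci-flat K\"ahler metric exactly when $k=3$ or $4$.
\end{exa}

\subsubsection{Compactifications of $\mathrm{SO}_4(\mathbb C)$}

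The moment polytopes of the three smooth Fano compactifications are given in \cite[Section 5.4]{Del20a}. The first manifold is K\"ahler--Einstein, and the other two are K-unstable.

Write $p=a\alpha_1+b\alpha_2$ in the basis of positive roots. Then $2\rho=(1,1)$ and the density is proportional to $a^2b^2$. For $\xi\in\overline{\fa_s^+}$, the function $\ell_\xi$ is nondecreasing in $a$ and in $b$.

\begin{proof}[Proof of Theorem C]
Take the third compactification. Its polytope is
\[
a,b\ge0,\qquad a+b\le3,\qquad a+3b\le5,\qquad b\le3/2 .
\]
Let $\xi\in\overline{\fa_s^+}$ satisfy $\ell_\xi>0$ on $\Delta^+$. For fixed $a$, the variable $b$ ranges over an interval $[0,b(a)]$, with density $b^2$ times a nonincreasing function. Its conditional mean is thus at most $\frac34b(a)\le(5-a)/4$. The last inequality is strict for $a<1/2$.

The barycenter $(\bar a,\bar b)$ therefore satisfies $\bar a+4\bar b<5$, whereas $(*)$ requires $\bar a\geq1$ and $\bar b\ge1$. We conclude by Theorem A. For a product, the same argument applies after conditioning also on the variables of the other factor.
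\end{proof}

\begin{exa}\label{exa:second}
In higher rank, $(*)$ is weaker than K-semistability. The second compactification has polytope $a,b\geq0$, $a+b\le3$, $b\le3/2$. Take $\xi$ on the wall of $\alpha_2$, so that $\ell_\xi$ is proportional to $a+\lambda$ for some $\lambda>0$. The variable $a$ then has density proportional to
\[
f(a)=a^2\min(3/2,3-a)^3(a+\lambda)^{-8}\quad\text{on }[0,3].
\]
Its mean tends to $0$ as $\lambda\to0$, and to a limit at least $9/8$ as $\lambda\to\infty$. Choose $\lambda$ such that $\bar a=1$.

Integrating the derivative of $(a-1)a(a+\lambda)f(a)$ gives
\[
3\,\E\Big[\frac{(a-1)a(a+\lambda)}{3-a}\mathbf 1_{a>3/2}\Big]=\lambda+1-3\Var(a)\le\lambda+1 .
\]
On $(3/2,3)$ we have $a+\lambda>\lambda+1$ and $(a-1)a/(3-a)>2(a-3/2)$. Hence $\E(a-3/2)_+<1/6$, and
\[
\bar b=\tfrac34\big(\tfrac32-\E(a-3/2)_+\big)>1 .
\]
So this K-unstable manifold satisfies $(*)$.
\end{exa}

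\end{document}
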